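# The supernarrow peak of a stochastic driven oscillator: complete weak-noise expansion of the width without a smooth quasipotential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the averaged equations of a noisy Duffing oscillator driven near resonance, keeping the full nonlinearity. For every parameter set in the bistable domain, we prove that the stationary spectrum is the sum of a supernarrow Lorentzian and the population-weighted linearized spectra, with an error bound uniform in frequency. The switching rates, and hence the width of the Lorentzian, are obtained with their prefactors and shown to have asymptotic expansions to all orders in the noise intensity. Existing proofs of Eyring–Kramers laws require a globally smooth potential or quasipotential. We assume neither this nor uniqueness or nondegeneracy of the optimal escape path. The method covers bistable analytic planar flows with a single saddle and, for nondegenerate escape paths, smooth flows in any dimension.

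## I. INTRODUCTION

When a periodic force keeps a nonlinear system away from equilibrium, weak noise can generate time scales that are absent from the deterministic motion. Stochastic resonance and activated switching are familiar examples [1]. Our subject is the supernarrow peak observed at the driving frequency in the spectrum of a bistable micromechanical oscillator [2]. Plata [3] analyzed that experiment by linearizing the averaged equations about an attractor. This gives a closed spectral density, which sharpens as the attractor approaches the saddle, but it leaves out the transitions between attractors. Here we treat the nonlinear averaged equations in the weak-noise limit. The main results are the expansion of the switching rates, Eq. (20), and the spectral decomposition, Eq. (29). Both are proved throughout the bistable domain.

Several earlier results bear on this problem. Dykman and coworkers [4,5] attributed the peak to switching and obtained the form of Eq. (29) from two-state rate equations. Their rates are given in Ref. [5] as $\mathrm{const}\times e^{-R/D}$, where $D$ is the noise intensity. Prefactors for systems without detailed balance were derived formally by Maier and Stein [6], Bouchet and Reygner [7], and Heller and Limmer [8]. They were proved for processes with a Gibbs stationary measure [9,10]. The strongest rigorous result known to us is that of Nectoux [11], who proves the formula of Ref. [7] with an unquantified relative error $o(1)$. It requires a drift $-\nabla f+l$ with $l\cdot\nabla f=0$ and $f$ a globally smooth double well. No such decomposition is available for the driven oscillator, whose optimal paths display caustics [12]. We remove that hypothesis and replace the $o(1)$ by a complete series. The key is that the probability of completing a transition has a regular expansion at the saddle, whether or not the stationary density has one. We therefore carry this probability back to the attractor and evaluate the flux there.

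The paper is organized as follows. Section II presents the model and the geometry of its escape paths. In Sec. III, we derive the rates and the spectrum, and extend the results to other systems. Section IV contains the conclusions.

## II. THE MODEL SYSTEM

The oscillator of Refs. [2,3] obeys

$$\ddot z=-2\gamma\dot z-\omega_0^2z+\beta z^3+E\sin\omega_dt+\zeta(t),\tag{1}$$

where $\zeta$ is broadband Gaussian noise.

### A. The averaged equations

With $z=\mathrm{Re}(ae^{i\omega_dt})$, averaging over the driving period gives

$$\dot a=[-\gamma+i(\Delta-\kappa|a|^2)]a-F+\xi_1+i\xi_2,\qquad\langle\xi_i(t)\xi_j(t')\rangle=2D\delta_{ij}\delta(t-t'),\tag{2}$$

where $\Delta=\omega_0-\omega_d$, $\kappa=3\beta/8\omega_d$ and $F=E/2\omega_d$. This is the Cartesian form of the amplitude–phase model of Ref. [3]. All our statements concern Eq. (2) as $D\to0$, with the other parameters fixed. The continuous part of the stationary spectrum, at offset $\omega$ from $\omega_d$, is

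$$S(\omega)=2\,\mathrm{Re}\int_0^\infty e^{-i\omega t}C(t)\,dt,\qquad C(t)=\langle\bar a(0)a(t)\rangle-|\langle a\rangle|^2.\tag{3}$$

We identify $a$ with $x\in\mathbb R^2$, and write $X_t$ for the process, $b$ for its drift and $b'$ for the Jacobian. The generator is $\mathcal L=D\nabla^2+b\cdot\nabla$, with formal adjoint $\mathcal L^\dagger$ and semigroup $P_t$. The stationary law is $\mu$, with density $\rho$. Positive constants independent of $D$ are denoted by $c,C$, and $O(D^\infty)$ means $O(D^N)$ for every $N$.

### B. The deterministic dynamics

In terms of $r=\kappa|a|^2/\Delta$, the fixed points satisfy

$$r\Big[(1-r)^2+\frac{\gamma^2}{\Delta^2}\Big]=\frac{\kappa F^2}{\Delta^3},\qquad\det b'=\Lambda(r)\equiv\gamma^2+\Delta^2(1-r)(1-3r).\tag{4}$$

The bistable domain is the set of parameters with three roots $r_1<r_s<r_2$. Since $\nabla\cdot b=-2\gamma$ and $\Lambda/\Delta^2$ is the derivative of the cubic, the outer roots give sinks $x_1,x_2$, with amplitudes $a_1,a_2$. The middle root gives a saddle $x_s$, with eigenvalues $\lambda_u=\sqrt{\gamma^2-\Lambda(r_s)}-\gamma$ and $-\lambda_s=-\lambda_u-2\gamma$. The flow has two global properties.

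**(H1)** $x\cdot b\le-c|x|^2+C$.

**(H2)** Every orbit converges to one of two hyperbolic sinks or to a hyperbolic saddle. The unstable manifold of the saddle consists of two branches, which end at different sinks.

The first is immediate. For the second, note that a periodic orbit, a homoclinic loop, or two branches ending at the same sink would enclose an invariant region of finite area. This contradicts $\nabla\cdot b<0$, and the Poincaré–Bendixson theorem gives (H2). We denote the basins by $\Omega_j$.

### C. The optimal escape paths

Let $U(x,y)$ be the infimum of

$$I[\varphi]=\frac14\int|\dot\varphi-b(\varphi)|^2dt\tag{5}$$

over paths from $x$ to $y$ of any duration. We use the following standard facts [13]. The function $U$ is locally Lipschitz, obeys the triangle inequality, and grows without bound as $|y|\to\infty$. It vanishes only if a chain of deterministic orbits leads from $x$ to $y$. A path confined to a compact set without fixed points has an action that grows at least linearly with its duration. Minimizers are zero-energy trajectories of $\mathcal H=|p|^2+b\cdot p$, with $\dot\varphi=b+2p$.

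Define $V_j=U(x_j,\cdot)$, $W=U(\cdot,x_s)$ and $R_j=U(x_j,x_s)$. An *instanton* is a path from $x_j$ to $x_s$, over the whole time axis and modulo time shifts, with action $R_j$. We take $j=1$ and drop the index. Then $V+W\ge R$, with equality on instantons. The regularity arguments in steps 1–3 follow the approach of Day and Darden [14].

*1. Near the saddle.* Let $e$ be a unit left eigenvector of $b'(x_s)$ for $\lambda_u$. The stable subspace of the Hamiltonian flow at $(x_s,0)$ is $p=-\lambda_uee^T(x-x_s)$. The stable manifold is Lagrangian, so it is locally a graph $p=-\nabla W_0$. Here $W_0$ is analytic, $W_0(x_s)=0$, and $b\cdot\nabla W_0=|\nabla W_0|^2$. Consequently,

$$\tfrac14|\dot\varphi-b|^2=\tfrac14|\dot\varphi-b+2\nabla W_0|^2-\tfrac{d}{dt}W_0(\varphi).\tag{6}$$

The field $b-2\nabla W_0$ has a sink at $x_s$, with eigenvalues $-\lambda_u,-\lambda_s$. Hence $W_0$ is the least action among paths to $x_s$ that stay in a small disc. By (H2), $U(x_s,y)+U(y,x_s)\ge c$ on the boundary of that disc, so leaving it is not optimal for starting points close to $x_s$. Thus $W=W_0$ near $x_s$.

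The stable manifold contains the deterministic separatrix, with $p=0$. So $W$ vanishes there to exactly second order, and it has an analytic square root:

$$W=\tfrac12\ell^2,\qquad b\cdot\nabla\ell=\ell|\nabla\ell|^2,\qquad\nabla\ell(x_s)=\sqrt{\lambda_u}\,e.\tag{7}$$

We choose the sign so that $\ell<0$ in $\Omega_1$.

*2. Near the attractor.* The same argument, applied to the unstable manifold of $(x_1,0)$, shows that $V$ is analytic near $x_1$, with

$$b\cdot\nabla V=-|\nabla V|^2,\qquad Hb'+b'^TH+2H^2=0\ \text{ at }x_1,\qquad H\equiv V''(x_1)>0.\tag{8}$$

We write $b_+=b+2\nabla V$ and $b_-=b-2\nabla W$. The field $b_+$ has a source at $x_1$. We fix a small $h$, such that $\{V\le4h\}$ lies in this neighborhood, and set $\Sigma=\{V=h\}$. Every path to the saddle crosses $\Sigma$. Therefore $\mathcal C=\{y\in\Sigma:V+W=R\}$ is nonempty and compact.

*3. Along an instanton.* From any $x\in\Omega_1$ with $W(x)<R$ there is a minimizer that tends to $x_s$. Indeed, a locally uniform limit of minimizing paths satisfies $W(\varphi_t)=W(x)-I_{[0,t]}$ and must accumulate at a fixed point. That point is not $x_1$, because $W(x_1)=R$. It is not $x_2$, because $W=0$ on $\partial\Omega_1$, so no action is left for crossing. Near $x_s$, Eq. (6) forces $\dot\varphi=b_-$.

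Take $y\in\mathcal C$. The orbit of $b_+$ from $x_1$ to $y$, followed by any minimizer from $y$, has action $R$. It is therefore an instanton $\varphi$ and a smooth Hamiltonian trajectory. It follows that instantons correspond one-to-one to points of $\mathcal C$, and that the minimizer from each $\varphi_t$ is unique.

For large $t_1$, the arc $[t_0,t_1]$ minimizes $I+W(\text{end point})$ at fixed initial point, and this terminal cost is smooth. Jacobi's necessary condition excludes focal points in $(t_0,t_1]$. As $t_0$ is arbitrary, the stable manifold of $(x_s,0)$ is a local analytic graph over $x$ along the whole of $\varphi$. Minimizers from points tending to $\varphi_t$ have bounded initial momenta, so by uniqueness they converge to $\varphi$. They enter the neighborhood of step 1, and hence lie on that graph. Thus *$W$ is analytic near every point $\varphi_t$.* Reversing time gives the same for $V$, and $\dot\varphi=b_+=b_-$. Nothing is asserted about $V$ at the saddle itself.

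*4. The number of instantons.* The curve $\Sigma$ is connected and analytic, and $W$ is analytic near $\mathcal C$. So either $\mathcal C$ is finite or $\mathcal C=\Sigma$. In the second case, the instantons would deform $\Sigma$ continuously into a loop inside a small disc around $x_s$. The deformation would avoid $x_1$, since $W\le R-h$ along it. This is impossible, because $\Sigma$ winds once around $x_1$.

Hence *there are finitely many instantons, and each has a finite order of degeneracy.* If $\theta$ is arc length on $\Sigma$ measured from the crossing point $y_\varphi$, then

$$V+W=R+c_\varphi\theta^{2m_\varphi}+O(\theta^{2m_\varphi+1}),\qquad c_\varphi>0,\quad m_\varphi\in\{1,2,\dots\}.\tag{9}$$

We call $\varphi$ nondegenerate if $m_\varphi=1$.

## III. THE RESPONSE TO NOISE

Let $B_j=\{V_j\le h/2\}$, and let $\sigma_t$ be the index of the set $B_j$ visited last. In the stationary state, put $w_j=\Pr(\sigma_t=j)$. Let $J$ be the mean number of transitions $1\to2$ per unit time, which equals that of transitions $2\to1$. The switching rates are $k_j=J/w_j$, so that $w_1=k_2/(k_1+k_2)$ exactly.

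Let $q(x)$ be the probability of reaching $B_2$ before $B_1$. It solves $\mathcal Lq=0$ outside these sets, and transition path theory gives $J=D\oint_{\partial B_1}\rho\,\partial_nq$ [15]. (This expresses the stationarity of $q(X_t)1_{\sigma_t=1}$, which grows on average only through local time on $\partial B_1$ and drops by one at each transition $1\to2$.) The field $\rho qb+D\rho\nabla q-Dq\nabla\rho$ has divergence $\rho\mathcal Lq-q\mathcal L^\dagger\rho=0$. Therefore

$$J=\oint_\Sigma\rho q\,(b+D\nabla\ln q-D\nabla\ln\rho)\cdot n\,d\theta.\tag{10}$$

A similar use of an intermediate surface is familiar from tunneling theory [16].

We need five tools. Throughout, $T=|\ln D|^3$.

**(T1)** On bounded time intervals, the paths obey the large deviation principle with action (5), uniformly for initial points in compact sets [13].

**(T2)** Positive solutions of $\mathcal Lu=0$ or $\mathcal L^\dagger u=0$ satisfy $D|\nabla\ln u|\le C$ locally. This follows from Harnack's inequality and the interior gradient estimate on discs of radius $D$ [17].

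**(T3)** Suppose that, in a bounded region, a bounded drift $v$ satisfies $v\cdot\nabla\psi\le-c$ on a layer $\{0\le\psi\le\delta\}$. Then the diffusion crosses the layer upward before time $D^{-2}$ with exponentially small probability. To see this, apply Dynkin's formula to $e^{c'\psi/D}$ with $c'$ small.

**(T4)** For starting points in a small neighborhood of a hyperbolic sink, the laws at all times in $[T/3,T]$ agree to $O(D^\infty)$ in total variation. Indeed, (T3) confines the process, and two copies driven by the same noise approach each other as $e^{-ct}$. Girsanov's formula over a unit time converts a separation $s$ into a variation distance $O(s/\sqrt D)$.

**(T5)** Let $\mathcal M$ be $\mathcal L$ or $\mathcal L^\dagger$. On a compact set, let $u,g>0$ satisfy $\mathcal Mu=0$, $\mathcal Mg=O(D^N)g$ and $u\le g\,e^{o(1/D)}$. The ratio $\chi=u/g$ obeys

$$D\nabla^2\chi+(\pm b+2D\nabla\ln g)\cdot\nabla\chi+O(D^N)\chi=0,$$

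with the upper sign for $\mathcal L$. Let $Y$ be the diffusion with this drift, and let $\tau\le D^{-2}$ be a stopping time no later than its exit from the set. For any event $\mathcal E$ of probability $1-O(e^{-c/D})$, the Feynman–Kac formula gives

$$\chi(x)=[1+O(D^{N-2})]\,\mathbb E_x[\chi(Y_\tau);\mathcal E]+O(D^\infty).\tag{11}$$

Where $\chi=1+O(D^{N-2})$, interior estimates also give $D\nabla\chi=O(D^{N-2})$. Expansions obtained in this way may therefore be differentiated once. Arguments of this type go back to Refs. [14,18].

### A. Analytical evaluation of the switching rates

*1. Exponential bounds.* We first show that

$$q\le e^{-[W-o(1)]/D}\ \text{ locally uniformly in }\bar\Omega_1,\qquad\rho\le\rho(x_1)\,e^{-[V-o(1)]/D}\ \text{ on }\{V\le3h\}.\tag{12}$$

Fix a small $\eta>0$. Remove from $\bar\Omega_1$ the interior of $B_1$, the set $\{W<\eta\}$, and the exterior of a large disc. What remains is compact and has no fixed point. Staying in it beyond a suitable fixed time costs more action than $W(x)$, and so does leaving the disc. Reaching $\{W\le\eta\}$ costs at least $W(x)-\eta$. Since $W=0$ on $\partial\Omega_1$, (T1) gives the first bound.

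For the second, divide the trajectory into cycles that go from $\{V=2\eta\}$ to $\{V=\eta\}$ and back. Stationary weights are proportional to mean occupation times per cycle [13]. The mean time in $\{V\le2\eta\}$ is at least of order one. For $V(x)>3\eta$, the argument just given shows that a cycle reaches the disc of radius $D$ around $x$ with probability at most $e^{-[V(x)-3\eta]/D}$. It then spends a bounded mean time there, because from that disc it reaches $\{V=\eta\}$ in bounded time with probability close to one. Using (T2) to pass from weights to densities, we get $\rho(x)\le\rho(x_1)e^{-[V(x)-C\sqrt\eta]/D}$. For $V(x)\le3\eta$ this follows from (T2) alone. Letting $\eta\to0$ completes the proof.

*2. The density near the attractor.* Take $g=\rho(x_1)e^{-V/D}\sum_{k<N}D^kA_k$. Then $\mathcal L^\dagger g=O(D^N)g$ provided that

$$b_+\cdot\nabla A_k+(\nabla\cdot b+\nabla^2V)A_k=\nabla^2A_{k-1},\qquad A_{-1}=0.$$

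By Eq. (8), $\nabla\cdot b+\nabla^2V$ vanishes at $x_1$. We can therefore set

$$A_0(x)=\exp\Big[-\int_{-\infty}^0(\nabla\cdot b+\nabla^2V)\,dt\Big],\tag{13}$$

integrating along the orbit of $b_+$ that ends at $x$. Likewise, $A_k=A_0\int_{-\infty}^0A_0^{-1}\nabla^2A_{k-1}\,dt$ is smooth if $\nabla^2A_{k-1}(x_1)=0$. This condition holds automatically. For the sum truncated at $k-1$, $\mathcal L^\dagger g$ is proportional to $e^{-V/D}\nabla^2A_{k-1}$. It is also a divergence with exponentially small boundary flux, so Laplace's method gives $\nabla^2A_{k-1}(x_1)=0$.

Apply (T5) to $\chi=\rho/g$, which has $\chi(x_1)=1$. The drift of $Y$ is $-b_++O(D)$, so its generator applied to $V$ gives $-|\nabla V|^2+O(D)$. This is less than $-D$ outside a set $\{V\le CD\}$. Inside that set, $\chi$ is bounded by Harnack's inequality on the scale $\sqrt D$.

The mean exit time from $\{CD<V<3h\}$ is thus $O(1/D)$, uniformly in the starting point. By the Markov property and (T3), $Y$ passes from $\{V\le2h\}$ to $\{V\le CD\}$ before time $D^{-2}$, except with exponentially small probability. Equation (11) then shows that $\chi$ is bounded on $\{V\le2h\}$.

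Now use Eq. (11) again, stopping at time $T$ or on leaving $\{V\le2h\}$. With (T4), it gives $\chi(x)=\chi(x_1)+O(D^{N-2})$ on $\{V\le3h/2\}$. Hence, on that set,

$$\rho\sim\rho(x_1)\,e^{-V/D}\sum_kD^kA_k,\qquad\mu(B_1)\sim\frac{2\pi D\,\rho(x_1)}{\sqrt{\det H}}\,(1+\alpha_1D+\cdots).\tag{14}$$

*3. The function $q$ near the saddle.* We use an error-function ansatz of the type constructed in Ref. [10]. Let $\Phi$ be the standard normal distribution function, and set $g=\Phi(\ell_D/\sqrt D)$ with $\ell_D=\ell+\sum_{k=1}^ND^k\ell_k$. Writing $\varpi=\sqrt D\,(\Phi'/\Phi)(\ell_D/\sqrt D)$, we have

$$\frac{\mathcal Lg}{g}=\frac{\varpi}{D}\Big[b\cdot\nabla\ell_D-\ell_D|\nabla\ell_D|^2+D\nabla^2\ell_D\Big].\tag{15}$$

The bracket vanishes at order zero by Eq. (7). At order $D^k$, its vanishing prescribes $b_-\cdot\nabla\ell_k-|\nabla\ell|^2\ell_k$ in terms of the earlier coefficients. Since $b_-$ has a sink and $|\nabla\ell|^2>0$, integration along forward orbits gives smooth solutions. The bracket is then $O(D^{N+1})$.

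The elementary bounds on $\Phi'/\Phi$ give

$$0<\varpi\le|\ell_D|+\sqrt D,\qquad\ell_D+2\varpi\ge c\,(|\ell_D|+\sqrt D).$$

In particular, $\mathcal Lg=O(D^N)g$, and Eq. (12) allows us to use (T5). The drift of $Y$ is $b+2\varpi\nabla\ell_D$. Its generator applied to $\ell_D$ gives

$$(\ell_D+2\varpi)|\nabla\ell_D|^2+O(D^{N+1})\ge c\,(|\ell_D|+\sqrt D).$$

Let $y_s$ be the component of $x-x_s$ along the stable eigenvector of $b'(x_s)$, in the eigenvector basis. Consider the box $Q=\{|\ell|\le\delta,\ |y_s|\le M\delta\}$. By the last inequality, the mean exit time from $Q$ is $O(D^{-1/2})$, and the drift points inward on $-\delta\le\ell\le-\delta/2$. The drift of $y_s$ is $-\lambda_sy_s+O(\delta)+O(M^2\delta^2)$. Choosing first $M$ large and then $\delta$ small makes it point inward for $|y_s|\ge M\delta/2$.

By (T3), a trajectory started in the half-size box $Q/2$ leaves through the face $\ell=\delta$ before time $D^{-2}$, except with exponentially small probability. That face is a compact subset of $\Omega_2$, on which $q$ and $g$ are both $1-O(e^{-c/D})$. Equation (11) gives $q=g\,[1+O(D^{N-2})]$ on $Q/2$.

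*4. The function $q$ along an instanton.* On compact subsets of $Q/2$ where $\ell<0$, the asymptotic series of $\Phi$ yields

$$q\sim\sqrt{\frac D{2\pi}}\;e^{-W/D}\sum_kD^kZ_k,\qquad b_-\cdot\nabla Z_k-Z_k\nabla^2W=-\nabla^2Z_{k-1},\tag{16}$$

with $Z_{-1}=0$ and $Z_0=e^{-\ell\ell_1}/|\ell|$.

Consider the arc of an instanton from slightly before $y_\varphi$ to a point inside $Q/2$. It is simple and avoids $B_1\cup B_2$, and $W$ is analytic in a thin tube around it. The transport equations extend the $Z_k$ to this tube. Apply (T5) with $g$ the truncated series. The drift of $Y$ is $b_-+O(D)$. From a small neighborhood of $y_\varphi$, $Y$ therefore stays in the tube and lies in $Q/2$ at a fixed time, except with exponentially small probability. Hence Eq. (16) holds near $y_\varphi$. With $\varphi_0=y_\varphi$,

$$Z_0(y_\varphi)=\lim_{t\to\infty}\frac1{|\ell(\varphi_t)|}\exp\Big[-\int_0^t\nabla^2W(\varphi_{t'})\,dt'\Big].\tag{17}$$

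*5. The flux.* By Eq. (12) and (T2), the part of $\Sigma$ away from $\mathcal C$ contributes at most $\rho(x_1)e^{-(R+c)/D}$ to Eq. (10). Near $y_\varphi$, the integrand equals $\rho(x_1)\sqrt{D/2\pi}\,e^{-(V+W)/D}$ times an asymptotic series in $D$ with smooth coefficients. The leading coefficient at $y_\varphi$ is $A_0Z_0\,b_+\cdot n=A_0Z_0|\nabla V|$.

An analytic change of $\theta$ removes the remainder in Eq. (9). Odd powers of $\theta$ then integrate to zero, and

$$\int e^{-c_\varphi\theta^{2m}/D}d\theta=2\,\Gamma\Big(1+\frac1{2m}\Big)\Big(\frac D{c_\varphi}\Big)^{1/2m}.$$

Together with Eq. (14), this shows that $J/\mu(B_1)$ has the expansion written in Eq. (20) below. It remains to replace $\mu(B_1)$ by $w_1$.

*6. Relaxation and populations.* We use the norm $\|f\|=\sup|f|/(1+|x|^2)$. By (H1), $\mathbb E_x|X_t|^4\le e^{-ct}|x|^4+C$, the entrance time into a large disc has an exponential tail, and $\mu(e^{c|x|^2/D})\le e^{C/D}$.

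Equation (7) gives, in $Q$,

$$\mathcal L\ln(\ell^2+D)=2|\nabla\ell|^2\frac{\ell^4+D^2}{(\ell^2+D)^2}+O(\sqrt D)\ge c.$$

So $X$ leaves $Q$ in a mean time $O(|\ln D|)$. From $Q/2$ it does so through $\ell=\pm\delta$, by (T3). From any point of a large disc, it therefore reaches $B_1\cup B_2$ within a time $C|\ln D|$ with probability at least $1/2$. By iteration, the probability of no visit by time $T/3$ is $(1+|x|^2)\,O(D^\infty)$.

Let $\pi_j$ be the law of $X_T$ started at $x_j$ and conditioned to lie in $B_j$. The strong Markov property, (T4) and the Cauchy–Schwarz inequality give

$$\|P_T-\Pi_0\|=O(D^\infty),\qquad\Pi_0f=(1-q)\,\pi_1(f)+q\,\pi_2(f).\tag{18}$$

Let $\mu_j$ be the law of $X_0$ given $\sigma_0=j$. Comparing the events $\sigma_0=j$ and $\sigma_t=j$ in the stationary process gives

$$\|\mu_jP_t-\mu_j\|_{\rm TV}\le2k_jt.\tag{19}$$

By step 5, $k_j\le J/\mu(B_j)$ is exponentially small. By (T2), $\mu(B_j)\ge e^{-C/D}$, and hence $J\ge e^{-C/D}$. The exterior of a large enough disc thus contributes only $O(J^2)$ to any given moment of $\mu$. In particular, the $\mu_j$ have bounded moments.

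Since $\mu_1(B_2)=\mu_2(B_1)=0$, Eqs. (18) and (19) imply $\mu_j=\pi_j+O(D^\infty)$. Therefore $\mu(B_j)=w_j\mu_j(B_j)=w_j[1+O(D^\infty)]$. We have proved the following.

**Result 1.** *For every parameter set in the bistable domain,*

$$k_j=e^{-R_j/D}\sum_\varphi K_\varphi\,D^{\frac1{2m_\varphi}-\frac12}\,\big[1+O(D^{1/m_\varphi})\big].\tag{20}$$

*The sum runs over the finitely many instantons from $x_j$. Each bracket has a complete asymptotic expansion in powers of $D^{1/m_\varphi}$, and*

$$K_\varphi=\frac{2\,\Gamma\big(1+\frac1{2m_\varphi}\big)\sqrt{\det H}}{(2\pi)^{3/2}\;c_\varphi^{1/(2m_\varphi)}}\;\big(A_0Z_0|\nabla V|\big)(y_\varphi)>0.\tag{21}$$

The result also determines the mean transition time $u(x)=\mathbb E_x\tau_{B_2}$. Step 6 gives $\|u\|\le CT+\sup_{B_1}u$. On compact subsets of $\Omega_1$, the Markov property and Eq. (18) give $u=\pi_1(u)+O(T)+O(D^\infty)\|u\|$. By the ergodic theorem, the average of $u$ over the arrival points of the transitions $2\to1$ is $1/k_1$. Hence $u=k_1^{-1}[1+O(D^\infty)]$ on those compact sets.

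*7. Closed form for a nondegenerate instanton.* The function $\mathcal G=V+W$ satisfies $b_-\cdot\nabla\mathcal G+|\nabla\mathcal G|^2=0$, and $\nabla\mathcal G=0$ on $\varphi$. Its Hessian $\mathsf N$ along $\varphi$ therefore obeys

$$\dot{\mathsf N}+b_-'^T\mathsf N+\mathsf Nb_-'+2\mathsf N^2=0,\qquad\mathsf N\dot\varphi=0.\tag{22}$$

Let $\hat t$ and $\hat n$ be the unit tangent and normal to $\varphi$, and write $\mathsf N=\nu\,\hat n\hat n^T$. Then

$$\dot\nu=-2\nu\,(\hat n\cdot b_-'\hat n+\nu),\qquad\hat n\cdot b_-'\hat n=\nabla\cdot b_--\tfrac d{dt}\ln|\dot\varphi|.$$

For $m_\varphi=1$ we have $2c_\varphi=\nu|\nabla V|^2/|\dot\varphi|^2$, and Eq. (21) becomes

$$K_\varphi=\frac{\sqrt{\det H}}{2\pi}\,\frac{A_0Z_0|\dot\varphi|}{\sqrt\nu}.\tag{23}$$

The equations for $A_0$, $Z_0$ and $\nu=\nabla^2V+\nabla^2W$ show that this expression is constant along $\varphi$. We evaluate it as $t\to\infty$.

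On $\varphi$ we have $\dot\ell=-\ell|\nabla\ell|^2$, so $\ell$ decays at exactly the rate $\lambda_u$. For the oscillator, $\lambda_u<\lambda_s$. The instanton thus arrives along the slow eigenvector of $b_-'(x_s)$, transversally to the separatrix. It follows that $\hat n\cdot b_-'\hat n\to-\lambda_s$ and $\nu\to\lambda_s$, both exponentially fast. Hence

$$V''\to H_s=\lambda_s\hat n\hat n^T-\nabla\ell\,\nabla\ell^T,\qquad\det H_s=-\lambda_s(\hat t\cdot\nabla\ell)^2,\qquad\frac{Z_0|\dot\varphi|}{\sqrt\nu}\to\frac{\lambda_u}{\sqrt{|\det H_s|}}.$$

Differentiating $b\cdot\nabla V=-|\nabla V|^2$ twice and letting $t\to\infty$ shows that $H_s$ solves the matrix equation (8) at $x_s$. That equation is linear in the inverse matrix. In two dimensions, its invertible solution has determinant $(\nabla\cdot b)^2\det b'/[(\nabla\cdot b)^2+(\mathrm{curl}\,b)^2]$. Since $\mathrm{curl}\,b=2\Delta(1-2r)$, we find

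$$K_\varphi=\frac{\lambda_u}{2\pi}\sqrt{\frac{\Theta(r_j)}{|\Theta(r_s)|}}\;\exp\int_{-\infty}^\infty\big[2\gamma-\nabla^2V_j(\varphi_t)\big]dt,\qquad\Theta(r)=\frac{\gamma^2\Lambda(r)}{\gamma^2+\Delta^2(1-2r)^2}.\tag{24}$$

This is the prefactor predicted in Ref. [7]. The existence and invertibility of the limiting Hessian $H_s$, which are assumed there, have been derived here.

### B. Analytical characterization of the spectral density

*1. The slow mode.* The operator $\Pi_0$ is a projection of rank two. By Eq. (18), the Riesz projection $\Pi$ of $P_T$ for the circle of radius $1/2$ about $1$ has rank two, and both $\|\Pi-\Pi_0\|$ and $\|P_T(1-\Pi)\|$ are $O(D^\infty)$. It commutes with every $P_t$, and its range contains the constants.

The functions of zero mean in that range form an invariant line. This line is spanned by the real function $\phi=\Pi q-\mu(q)=q-\mu(q)+O(D^\infty)$. Hence $P_t\phi=e^{-\lambda t}\phi$ with $\lambda$ real, and

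$$P_tf=\mu(f)+e^{-\lambda t}L(f)\,\phi+O\big(D^{2\lfloor t/T\rfloor}\big)\|f\|,\tag{25}$$

where $L$ is a uniformly bounded linear functional with $L(q)=1$. It follows that

$$C(t)=Ge^{-\lambda t}+C_f(t),\qquad G=\mu(\bar a\phi)L(a),\qquad C_f(t)=O\big(D^{2\lfloor t/T\rfloor}\big).$$

*2. Its decay rate.* Let $\eta_j$ be the distribution of the points where transitions arrive at $B_j$. Stationarity of $\phi(X_t)1_{\sigma_t=j}$ gives

$$-\lambda\mu_1(\phi)=k_1[\eta_2(\phi)-\eta_1(\phi)],\qquad\lambda\mu_2(\phi)=k_2[\eta_2(\phi)-\eta_1(\phi)].$$

Both $\eta_2(\phi)-\eta_1(\phi)$ and $\mu_2(\phi)-\mu_1(\phi)$ equal $1+O(D^\infty)$. Adding the two identities, we obtain

$$\lambda=(k_1+k_2)\,[1+O(D^\infty)].\tag{26}$$

*3. Its weight.* One population may be exponentially small, so we need $G$ with relative precision. Take $t=D^{-2}$. The remainder in Eq. (25) is then much smaller than $J$. So is the probability of avoiding $B_1\cup B_2$ throughout $[t,2t]$. By the tail estimate of step 6 above, $a$ may be treated as bounded.

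The function $P_tq$ is the probability that the first set visited from time $t$ onward is $B_2$. If $\sigma_0=1$, this requires either a transition before time $2t$ or no visit in $[t,2t]$. The same reasoning applies to $\sigma_0=2$, so

$$\mu_1(P_tq)=O(k_1t),\qquad\mu_2(1-P_tq)=O(k_2t).$$

By Eq. (25), $P_ta=\alpha+L(a)P_tq+O(J)$ for a constant $\alpha$. Put $\langle a\rangle_j=\mu_j(a)$. Averaging over $\mu_j$ and using Eq. (19), we get

$$\langle a\rangle_1=\alpha+O(k_1t),\qquad\langle a\rangle_2=\alpha+L(a)+O(k_2t).$$

Since $0\le P_tq\le1$, it follows that $\mathbb E\,|P_ta(X_0)-\langle a\rangle_{\sigma_0}|=O(Jt)$. Therefore $C(t)=w_1w_2|\langle a\rangle_1-\langle a\rangle_2|^2+O(Jt)$. Using $J=w_1w_2(k_1+k_2)$, we conclude that

$$G=w_1w_2\,|\langle a\rangle_1-\langle a\rangle_2|^2\,[1+O(\lambda D^{-2})].\tag{27}$$

*4. The fast part.* Let $t\le T$ and condition on $\sigma_0=j$. Up to $O(D^\infty)$, the pair $(X_0,X_t)$ is distributed as $(X_T,X_{T+t})$ for the process started at $x_j$. That process stays in the contracting neighborhood except with exponentially small probability. There, Itô's formula gives $\mathbb E|X-x_j|^4=O(D^2)$ uniformly in time.

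By Duhamel's formula, the process differs by $O(D)$ in $L^2$ from the linearized one driven by the same noise. Thus $\langle a\rangle_j=a_j+O(D)$, and the conditional covariance is $DC_j(t)+O(D^{3/2})$, where $DC_j$ is the stationary covariance of

$$\delta\dot a=[-\gamma+i\Delta(1-2r_j)]\,\delta a-i\kappa a_j^2\,\overline{\delta a}+\xi_1+i\xi_2 .$$

Fourier transformation gives the spectrum of $C_j$,

$$S_j(\omega)=4\,\frac{\gamma^2+[\omega+\Delta(1-2r_j)]^2+\Delta^2r_j^2}{[\Lambda(r_j)-\omega^2]^2+4\gamma^2\omega^2},\tag{28}$$

which is the linearized spectrum of Refs. [3,5], apart from normalization.

The law of total covariance, with Eqs. (19) and (27), now gives $C_f=D\sum_jw_jC_j+O(D^{3/2})$ for $t\le T$. The integrals of $|C_f|$ and $|C_j|$ over $t\ge T$ are $O(D^2T)$. Substitution in Eq. (3) proves the following.

**Result 2.** *For every parameter set in the bistable domain, uniformly in $\omega\in\mathbb R$,*

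$$S(\omega)=2\,\mathrm{Re}\,\frac G{\lambda+i\omega}+D\sum_{j=1,2}w_jS_j(\omega)+O\big(D^{3/2}|\ln D|^3\big).\tag{29}$$

*Here $\lambda$ and $G$ satisfy Eqs. (26) and (27), $w_1=1-w_2=k_2/(k_1+k_2)$, and the rates have the expansions (20).*

The consequences for the peak are as follows.

i) Its half-width is $\lambda$, which Eqs. (20) and (26) determine to all orders in $D$. The widths of the $S_j$ do not depend on $D$. The narrowing found in Ref. [3] occurs for $\Lambda(r_j)\to0$, when $x_j$ approaches the saddle and $R_j\to0$. Away from the cusp of the bistable domain, that attractor then has the smaller barrier, and its weight $w_j$ in the stationary spectrum is exponentially small.

ii) Its height is $2|a_1-a_2|^2k_1k_2(k_1+k_2)^{-3}[1+O(D)]$. This is exponentially large if $\max R_j<2\min R_j$, and exponentially small if $\max R_j>2\min R_j$. On the line $R_1=R_2$, the ratio of the populations is fixed by the prefactors in Eq. (20).

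iii) The peak could have a dispersive component, because detailed balance does not hold. By Eq. (27), the ratio of its odd part to its even part is $O(\omega D^{-2})$. Over any fixed number of widths, the peak is therefore symmetric to exponential accuracy. At weak noise, the asymmetry discussed in Ref. [3] belongs to the broad terms.

### C. General aspects of the supernarrow-peak regime

Consider now a smooth drift in $\mathbb R^d$ that satisfies (H1) and (H2), with the same isotropic noise. The particular form of Eq. (2) was used only to check these hypotheses and to obtain Eqs. (24) and (28). Planarity and analyticity were used for Eq. (9) and for the evaluation of the Laplace integrals. All other steps hold with "smooth" in place of "analytic". In step 3 of Sec. III A, $y_s$ becomes the component in the stable subspace, measured in a norm that the linear flow contracts.

Call an instanton nondegenerate if $\mathsf N$ has rank $d-1$. If all instantons are nondegenerate, the points of $\mathcal C$ are isolated, so there are finitely many. The restriction of $\mathsf N$ to the tangent space of $\Sigma$ has determinant $(\hat t\cdot n)^2\det'\mathsf N$, where $\det'$ is the product of the nonzero eigenvalues. Laplace's method in Eq. (10) then gives the second statement below.

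**Result 3.** *Assume (H1) and (H2).*

*(a) If $d=2$ and $b$ is analytic, Result 1 holds as stated.*

*(b) If $b$ is smooth, $d$ is arbitrary, and all instantons are nondegenerate, then $k_je^{R_j/D}$ has a complete expansion in integer powers of $D$. Its leading term is $\sum_\varphi K_\varphi$, with $K_\varphi$ given by Eq. (23) and $\nu$ replaced by $\det'\mathsf N$.*

*In both cases, the mean transition time from a compact subset of $\Omega_j$ is $k_j^{-1}[1+O(D^\infty)]$. Result 2 holds for every linear observable that distinguishes the attractors, with $S_j$ the corresponding linearized spectra.*

The geometry of Ref. [11] is a special case of (b), although the conditions at infinity differ. In that setting $V=f-f(x_1)$ inside the well, so $\mathsf N$ tends to $f''(x_s)+\lambda_uee^T$, which has rank at least $d-1$. Equation (22) preserves rank, so the instanton is nondegenerate.

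Maier and Stein [19] predicted non-Arrhenius behavior at the bifurcation of an escape path. Statement (a) restricts the possible behavior in the analytic planar class. The prefactor scales as $D^{-s}$ with $s=\frac12-\frac1{2m}\in\{0,\frac14,\frac13,\frac38,\dots\}$. No other exponent and no logarithmic factor can occur.

## IV. CONCLUDING REMARKS

We have proved that the supernarrow peak of the averaged oscillator comes from a single real relaxation mode, and we have obtained its width to all orders in the noise. The linearized spectra appear as a population-weighted background, with a controlled error. The proof never uses the stationary density near the saddle. For this reason it needs no globally smooth quasipotential, and it yields an Eyring–Kramers law for drifts outside the class treated in Ref. [11].

The results concern the averaged equation (2), and we have not estimated the averaging error with respect to Eq. (1). They are not uniform as the boundary of the bistable domain is approached. Numerical values of $R_j$ and $K_\varphi$ require the integration of ordinary differential equations along the instantons. We have not determined whether degenerate instantons occur for the Duffing oscillator; Eqs. (20) and (29) hold in either case.
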